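\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rd}{\,{\rm d}}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textsc{Step #1. }\textit{#2} }

\begin{document}

\title{\textbf{Optimal H\"older Continuity for Fast Diffusion Equations\\ with Caffarelli-Kohn-Nirenberg weights.\\ Uniform estimates through the extinction time.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
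We find the optimal interior H\"older exponent for bounded nonnegative local weak solutions of $u_t=|x|^\gamma\nabla\cdot(|x|^{-\beta}\nabla u^m)$, with $0<m<1$, $\gamma<N$ and $\sigma=2+\beta-\gamma>0$. Wherever a solution is positive, it is Lipschitz in time and H\"older continuous in space with exponent $\min\{1,\sigma,\alpha_1\}$, where $\alpha_1>0$ solves $\alpha(\alpha+N-2-\beta)=N-1$. This answers a question left open by Bonforte and Simonov.

Our main result is that the same estimate holds across the extinction time, with a constant depending on the solution only through its supremum, in an explicit range of $m$ reaching strictly below the Sobolev exponent. Some restriction on $m$ is necessary. For Caffarelli-Kohn-Nirenberg weights, with $n=2(N-\gamma)/\sigma$ and $\Theta=(n-2)(1-m)^2/m$, the uniform estimate is true if $\Theta\le 6/5$ and false if $\Theta\ge32$. The proof rests on a Lyapunov functional built from the solution and its potential. It requires no curvature bound, and it gives Lipschitz continuity in time also for measurable coefficients.
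\end{abstract}

\noindent{\sc Keywords. }Fast diffusion with weights; Optimal regularity; Harnack inequalities; Extinction; Lyapunov functionals; Self-similar solutions.

\noindent{\sc Mathematics Subject Classification. }35B45, 35B65, 35K55, 35K67.

\section{Introduction}

This paper is about the sharp modulus of continuity of nonnegative solutions to the weighted fast diffusion equation
\begin{equation}\label{WFDE}\tag{WFDE}
u_t=|x|^\gamma\nabla\cdot\left(|x|^{-\beta}\nabla u^m\right)
\end{equation}
in a cylinder of $\RR\times\RR^N$, where $N\ge3$ and $m\in(0,1)$. The weights are only required to satisfy
\begin{equation}\label{range}
\gamma<N\qquad\mbox{and}\qquad \sigma:=2+\beta-\gamma>0 .
\end{equation}
They determine two effective dimensions and two critical exponents:
\[
n=\frac{2(N-\gamma)}{\sigma},\qquad d=\max\{n,N\},\qquad m_c=\frac{d-2}{d},\qquad m_s=\frac{d-2}{d+2}.
\]
The Caffarelli-Kohn-Nirenberg (CKN) range $\beta\le(N-2)\gamma/N$ is the part of \eqref{range} where $n\ge N$, that is, where $d=n$.

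In the CKN range, Bonforte and Simonov \cite{BS} proved local upper and lower bounds and Harnack inequalities, extending \cite{BV}. They deduced that a bounded solution is H\"older continuous on a time window contained in its minimal life time \cite[Theorem 1.8]{BS}. Their exponent is small. For $m\le m_c$ it depends on the solution through a quotient $H_p$ of local norms, and it tends to zero as $H_p\to\infty$. They leave the optimal exponent as an open question. Other H\"older estimates with non-explicit exponents, for related weights, can be found in \cite{AP,BDMN,MZ1,MZ2}.

Two separate effects limit the regularity. The first is the singularity of the weights at the origin, which is well understood for nondegenerate problems. The exponent $\alpha_1$ defined below appears in the linear elliptic theory of Cora, Fioravanti and Vita \cite{CFV}. Roidos and Schrohe \cite{RS1,RS2} obtained expansions near a conical point for solutions of the porous medium equation with strictly positive data.

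The second effect is extinction, where the diffusivity $mu^{m-1}$ blows up. Without weights, sharp estimates up to the extinction time are known for $m>m_c$, see DiBenedetto, Kwong and Vespri \cite{DKV} and also \cite{BDGLS,DGV}. Gradient bounds of Bernstein type are available for $m>1-4/(N+3)$ \cite{Xu} and for $(N-1)(1-m)^2<1$ \cite{HQZ}, a condition going back to B\'enilan. Recently Sun and Yang \cite{SY} gave Hamilton-type estimates for all exponents on manifolds with Ricci curvature bounded below. Bernstein's technique is not available for general weights: if $\alpha_1<\sigma/2$, even stationary solutions have unbounded gradient in the metric attached to \eqref{WFDE}.

\smallskip
\noindent\textbf{Ideas of the main results and organization of the paper. }Part I treats solutions bounded away from zero and infinity. A perturbation argument shows that $u_t$ is H\"older continuous, and the optimal spatial exponent then follows from separation of variables.

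Part II contains the main new step. It measures the size of the cylinder in which $u$ stays comparable to a given small value. Let $w>0$ be a potential of $u$, normalized so that $w_t=-u^m$. We show that
\[
\int u^{a}\,w^{-k}\,|x|^{-\gamma}\rd x
\]
is a Lyapunov functional for suitable $a>k>0$, and that it can be localized. It plays a role similar to that of the quotient of Berryman and Holland \cite{BH} for the Dirichlet problem, but $k$ can exceed $d/2$ even when $m\le m_s$. The outcome is a Harnack inequality whose constant does not involve $H_p$ (Theorem \ref{thm.harnack}).

Part III combines these results and proves their optimality. The counterexamples are concentrating self-similar solutions, related to those of King \cite{King} and Peletier and Zhang \cite{PZ}. An approximation lemma is proved in the Appendix.

\subsection{Precise statement of the main results}

Let $H^1$ be the completion, for the norm $(\int f^2|x|^{-\gamma}+|\nabla f|^2|x|^{-\beta})^{1/2}$, of the smooth functions which are constant near the origin. For $\beta<N$, hence in the CKN range, this is the space used in \cite{BS}. A bounded \emph{local weak solution} in $Q=(0,T)\times\Omega$ is a function $u\in C((0,T);L^2_{\rm loc}(|x|^{-\gamma}\rd x))$ with $u^m\in L^2_{\rm loc}((0,T);H^1_{\rm loc})$ which satisfies the equation in the usual weak sense, with test functions that need not vanish at the origin. We set
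\[
\alpha_1=\sqrt{\Big(\frac{N-2-\beta}{2}\Big)^2+N-1}-\frac{N-2-\beta}{2},\qquad
\bar\alpha=\min\{\sigma,\alpha_1\},\qquad \alpha_*=\min\{1,\bar\alpha\}.
\]

\begin{thm}[Optimal H\"older Continuity]\label{thm.main}
Assume \eqref{range}. Let $0\le u\le M$ be a local weak solution to \eqref{WFDE} in $Q$, and let $\cK\subset Q$ be compact. Below, $C$ depends only on $N,m,\gamma,\beta,M,\cK$ and $Q$.
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item If
\begin{equation}\label{cond}
d\,(1-m)^2<\frac{16-10m}{8-4m+m^2},
\end{equation}
then for all $(t,x),(t',x')\in\cK$
\begin{equation}\label{holder}
|u(t,x)-u(t',x')|\le C\big(|x-x'|^{\alpha_*}+|t-t'|\big).
\end{equation}
\item For every $m\in(0,1)$ there is $q=q(N,m,\gamma,\beta)\ge1$ such that $u^q$ satisfies \eqref{holder}. In particular, if $u>0$ on $\cK$, then $u$ satisfies \eqref{holder} with constant $C(\min_\cK u)^{1-q}$.
\item For all values of the parameters there is a solution, bounded between two positive constants, which is not H\"older continuous in $x$ with any exponent larger than $\alpha_*$.
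\end{enumerate}
\end{thm}

\begin{rem}\label{rem.main}\rm
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item By \cite[Theorem 1.4]{BS}, the solution is positive on the cylinder where \cite[Theorem 1.8]{BS} applies. Hence (b) and (c) give the optimal exponents in that theorem for every $m\in(0,1)$. They depend neither on $m$ nor on the solution. Part (a) also removes the time window and the dependence of the constant on $H_p$.
\item Condition \eqref{cond} holds whenever $m\ge m_s$, and so also for some $m<m_s$. Indeed, its right-hand side equals $2-\frac{2m(1+m)}{8-4m+m^2}$. This exceeds $2(1-m^2)$ for $m\ge1/5$, while $m\ge m_s$ means $d(1-m)^2\le2(1-m^2)$ and implies $m\ge 1/5$.
\item Condition \eqref{cond} also holds if $(d-2)(1-m)^2\le\frac65m$, because then $d(1-m)^2<2-\frac45m$, which is at most its right-hand side. For large $d$ this allows $1-m$ of order $d^{-1/2}$, whereas $1-m_s$ is of order $d^{-1}$.
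\item If $Q=(0,M^{1-m}R^\sigma)\times B_{2R}(0)$, scaling turns the right-hand side of \eqref{holder} into
\[
CM\Big[\Big(\frac{|x-x'|}{R}\Big)^{\alpha_*}+\frac{|t-t'|}{M^{1-m}R^\sigma}\Big]
\]
for $x,x'\in B_R(0)$ and $t,t'\ge\frac12M^{1-m}R^\sigma$, with $C=C(N,m,\gamma,\beta)$.
\end{enumerate}
\end{rem}

Theorem \ref{thm.main} follows from pointwise bounds on the derivatives. The bound on $u_t$ holds for the more general equation
\begin{equation}\label{general}
u_t=|x|^\gamma\nabla\cdot\left(|x|^{-\beta}\cA(x)\nabla u^m\right),\qquad \Lambda^{-1}I\le\cA\le\Lambda I,
\end{equation}
with $\cA$ symmetric and merely measurable. For $p>0$ define
\begin{equation}\label{kp}
a_p=1+mp,\qquad k_p=\frac{4p\,a_p}{4p+\big((1-m)p-2\big)^2}\le a_p ,
\end{equation}
and let
\begin{equation}\label{kstar}
\kappa_*=\sup\Big\{\frac{2k-d}{a_p-k}\;:\;p>0,\ \frac d2<k<k_p\Big\}\in[0,\infty],
\end{equation}
with $\kappa_*=0$ if the set is empty. Note that $\kappa_*$ depends only on $m$ and $d$.

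\begin{thm}[Pointwise Estimates]\label{thm.pointwise}
Assume \eqref{range} and let $m\in(0,1)$. There is $\kappa=\kappa(N,m,\gamma,\beta,\Lambda)>0$ with the following property, and every $\kappa\in(0,\kappa_*)$ has it. If $0\le u\le M$ is a local weak solution to \eqref{general} in $Q$ and $\cK\subset Q$ is compact, then $u$ is continuous and
\begin{equation}\label{ut}
|u_t|\le C\,u^{\,m-2/\kappa}\qquad\mbox{on }\cK\cap\{u>0\}.
\end{equation}
If moreover $\cA=I$, then, with $\ell=\max\{1,2\bar\alpha/\sigma\}\in[1,2]$,
\begin{equation}\label{grad}
|\nabla u|\le C\,u^{\,1-\ell/\kappa}\,|x|^{\bar\alpha-1}\qquad\mbox{on }\cK\cap\{u>0,\ x\ne0\}.
\end{equation}
The constant $C$ depends only on $N,m,\gamma,\beta,\Lambda,\kappa,M,\cK$ and $Q$.
\end{thm}

\begin{rem}\label{rem.kappa}\rm
Three choices of $p$ in \eqref{kstar} are useful.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $p=(2-m)/(1-m)^2$ we have $a_p=(1-m)^{-2}$ and $k_p=a_p\frac{8-4m}{8-4m+m^2}$. Thus
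\[
m^2\kappa_*\ge 16-8m-d(1-m)^2(8-4m+m^2),
\]
and \eqref{cond} implies $\kappa_*>2/m$. Under \eqref{cond}, bounded solutions of \eqref{general} are therefore locally Lipschitz in time, whatever the ellipticity ratio.
\item If $m\ge m_s$, then $\kappa_*=\infty$. Indeed, for $p=(2+s)/(1-m)$ with $s\downarrow0$, we have $2a_p-d\ge 2ms/(1-m)$ and $a_p-k_p=O(s^2)$.
\item The choice $p=2/(1-m)^2$ gives $\kappa_*>1$ when $d(1-m)^2<(4+3m^2-m^4)/(2+m^2)$, and this last quotient exceeds $2$. Without weights $\ell=\bar\alpha=1$, so bounded solutions are locally Lipschitz in $x$, uniformly in $t$, as soon as $N(1-m)^2\le2$. This range contains those of \cite{HQZ,Xu}.
\end{enumerate}
\end{rem}

The last result shows that, in the CKN range, condition \eqref{cond} is sharp up to an absolute constant.

\begin{thm}[Loss of Regularity at Extinction]\label{thm.counter}
Assume \eqref{range} and $\Theta:=(n-2)(1-m)^2/m\ge32$. Let $\kappa_0=\ee^{-\Theta/128}$. There is a bounded nonnegative solution to \eqref{WFDE} in $(-1,1)\times\RR^N$, vanishing for $t\ge0$, which in no neighbourhood of $(0,0)$ satisfies a H\"older estimate in $t$ with exponent $\kappa_0/2$, or in $x$ (uniformly in $t$) with exponent larger than $\sigma\kappa_0/2$. For this solution \eqref{holder} fails, and so does \eqref{ut} for every $\kappa>\kappa_0$.
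\end{thm}

\subsection{What remains open}

In the CKN range, \eqref{holder} holds for all bounded solutions if $\Theta\le6/5$ and fails for some if $\Theta\ge32$. We do not find the exact threshold, nor the best $\kappa$ when $m<m_s$. Thus, when \eqref{cond} fails, we obtain the optimal exponents on the positivity set, but only upper and lower bounds for the optimal exponents across extinction. Without weights it is natural to guess that the best $\kappa$ is given by the anomalous solution of \cite{King,PZ}. We have not been able to prove this.

\subsection{Change of variables and weighted linear estimates}

As in \cite{BDMN,DEL}, let $y=|x|^{\sigma/2-1}x$. Then $|x|^{-\gamma}\rd x=\frac2\sigma\rd\mu$, where $\rd\mu=|y|^{n-N}\rd y$, and \eqref{general} becomes
\begin{equation}\label{eq}
u_t=\cL u^m,\qquad \cL f=|y|^{N-n}\nabla\cdot\big(|y|^{n-N}A\nabla f\big).
\end{equation}
Here $A=P\cA P$ with $P=I+(\frac\sigma2-1)\frac{y\otimes y}{|y|^2}$, so $A$ is symmetric and uniformly elliptic. If $\cA=I$, then in polar coordinates $y=s\omega$
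\begin{equation}\label{polar}
\cL=\frac{\sigma^2}{4}\Big(\partial_s^2+\frac{n-1}{s}\partial_s\Big)+\frac1{s^2}\Delta_\omega .
\end{equation}
From now on, unless $x$ appears explicitly, balls and gradients refer to $y$, and space integrals refer to $\mu$. We write $Df=A^{1/2}\nabla f$ and $v=u^m$. Constants depend only on $N,m,\gamma,\beta,\Lambda$ and on the parameters of the statement at hand. They never depend on the centre of a ball.

The measure $\mu$ is doubling and supports a Poincar\'e inequality \cite[Chapter 15]{HKM}. Since $\mu(B_r(y))\asymp r^N(r+|y|)^{n-N}$, we have
\begin{equation}\label{volume}
\mu(B_\rho(y))\ge c\,(\rho/r)^d\mu(B_r(y_0))\qquad\mbox{whenever }B_\rho(y)\subset B_r(y_0).
\end{equation}
Hence the Sobolev inequality with dimension $d$ holds on all balls, and the De Giorgi--Nash--Moser theory applies, see \cite[Chapter 5]{SC}, \cite{Sturm} and \cite[Section 4.1]{BS}. We use the following consequences. Let $Q_r=(t_0-r^2,t_0]\times B_r(y_0)$, let $b(t,y)$ be measurable and bounded between two positive constants, and consider $f_t=|y|^{N-n}\nabla\cdot(|y|^{n-N}bA\nabla f)$ in $Q_r$. There are $C>0$ and $\varepsilon_0,\delta\in(0,1)$, depending also on the bounds for $b$, such that:
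\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Nonnegative subsolutions satisfy $\sup_{Q_{r/2}}f\le C\fint_{Q_r}f$.
\item Nonnegative supersolutions satisfy $(\fint_{Q^-}f^{\varepsilon_0})^{1/\varepsilon_0}\le C\inf_{Q_{r/2}}f$, where $Q^-=(t_0-\frac34r^2,t_0-\frac12r^2)\times B_{r/2}(y_0)$.
\item Solutions satisfy $\osc_{Q_\rho}f\le C(\rho/r)^\delta\osc_{Q_r}f$ for $\rho<r$.
\item If $f\in H^1_0(B_r(y_0))$ and $-\cL f=g$, then $\|f\|_\infty\le Cr^2(\fint_{B_r(y_0)}|g|^d)^{1/d}$.
\end{enumerate}

The scaling
\begin{equation}\label{scaling}
u\mapsto M^{-1}u(t_0+M^{1-m}r^2t,\,ry)
\end{equation}
preserves the class of equations \eqref{eq}, and preserves the equation itself if $\cA=I$. In Parts I and II we therefore take $t_0=0$, write $B_r=B_r(y_0)$ for an arbitrary $y_0$, and normalize $\mu$ so that $\mu(B_1)=1$. A \emph{positive solution in $Q_1$} will mean a solution of \eqref{eq} which is defined, bounded and bounded away from zero in a neighbourhood of $\overline{Q_1}$. No estimate in Part II depends on this qualitative lower bound.

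Finally, let $0\le u\le K$ be a solution in $(t_1,t_2)\times B_1$ with $t_2-t_1\le1$. Testing with $v$ times the square of a spatial cutoff, we get
\begin{equation}\label{energy}
\int_{t_1}^{t_2}\!\!\int_{B_{3/4}}|Dv|^2\le C_K .
\end{equation}
Consequently, for every Lipschitz function $\zeta(y)$ supported in $B_{1/2}$,
\begin{equation}\label{mass}
\Big|\int\big(u(t)-u(s)\big)\zeta\Big|\le C_K\|\nabla\zeta\|_\infty|t-s|^{1/2}.
\end{equation}

\section{Part I. Solutions bounded away from zero}

\begin{prop}[Regularity of the time derivative]\label{prop.time}
Let $u$ be a positive solution in $Q_1$ with $K^{-1}\le u\le K$. Then $u_t$ is bounded and H\"older continuous in $Q_{1/4}$, with exponent and norm controlled in terms of $K$.
\end{prop}

\noindent\textbf{Proof. }We use Campanato's perturbation method. By (L3), the function $b=mu^{m-1}$ is H\"older continuous in $Q_{1/2}$.

\step{1}{An $L^2$ bound.}For small $h>0$ let $V(t)=\frac1h\int_{t-h}^tv$ and $U(t)=\frac1h(u(t)-u(t-h))$. Then $U=\cL V$ and $UV_t\ge cV_t^2$. We test with $V_t\zeta^2$, where $\zeta=1$ on $Q_{1/2}$, and $\zeta=0$ for $t\le-1/2$ and outside $B_{3/4}$. Integrating by parts in time and dropping the favourable term at $t=0$, we find
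\[
c\iint V_t^2\zeta^2\le\iint|DV|^2\zeta|\zeta_t|+2\iint\zeta|V_t|\,|DV|\,|D\zeta|.
\]
By \eqref{energy}, letting $h\to0$ gives $\iint_{Q_{1/2}}v_t^2\le C$.

\step{2}{Freezing the coefficient.}Fix a point of $Q_{1/4}$. Let $b_0$ be the value of $b$ there, and let $Q'_r$, $r\le1/4$, be the backward cylinders with vertex at that point. Denote by $\mathsf m(r)$ the mean of $v_t$ on $Q'_r$, and set
\[
E(r)^2=\fint_{Q'_r}|v_t-\mathsf m(r)|^2,\qquad S(r)^2=\fint_{Q'_r}v_t^2 .
\]
In $Q'_r$ we have $v_t-b_0\cL v=f$, where $f=(1-b_0/b)v_t$ satisfies $|f|\le Cr^\delta|v_t|$. Let $\psi$ solve $\psi_t-b_0\cL\psi=f$ in $Q'_r$, with zero data on the parabolic boundary. Testing with $\psi_t$ gives $\|\psi_t\|_2\le\|f\|_2$.

The function $v-\psi$ solves the homogeneous equation, whose coefficients do not depend on time. By difference quotients and the Caccioppoli inequality, so does $H=v_t-\psi_t$. Applying (L1) and (L3) to $H-\mathsf m(r)$, we obtain, for $0<\theta<1/2$,
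\[
E(\theta r)\le C\theta^\delta E(r)+C_\theta r^\delta S(r).
\]

\step{3}{The iteration.}Fix $\theta$ with $C\theta^\delta\le1/2$, and use the index $i$ for the values at $r=\theta^i/4$. Since $|\mathsf m_{i+1}-\mathsf m_i|\le CE_i$ and $S_i\le|\mathsf m_i|+E_i$, summation gives
\[
S_j\le S_0+C\sum_{i\le j}E_i\le CS_0+C\sum_{i<j}\theta^{i\delta}S_i .
\]
By the discrete Gronwall lemma and Step 1, $S_j\le C$. It follows that $E(r)\le Cr^{\delta'}$ for some $\delta'>0$. Campanato's criterion shows that $v_t$, and hence $u_t=v_t/b$, is bounded and H\"older continuous.\qed

In particular, a positive solution satisfies $\cL v(t)=u_t(t)$ at every time. Set $\lambda=2\bar\alpha/\sigma\in(0,2]$.

\begin{prop}[Sharp gradient bound]\label{prop.space}
Assume in addition that $\cA=I$ and $y_0\ne0$. Then $|\nabla u(0,y_0)|\le C_K(1\wedge|y_0|)^{\lambda-1}$.
\end{prop}

\noindent\textbf{Proof. }We work at time $t=0$, where $\cL v=g:=u_t$ is H\"older continuous in $B_{1/4}$ with some exponent $\delta'$. If $|y_0|\ge1/16$, the coefficients are smooth near $y_0$ with uniform bounds, and the classical interior estimate applies.

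Let $|y_0|<1/16$, so that $B_{1/8}(0)\subset B_{1/4}$. Since $\cL|y|^2=\sigma^2n/2$, the function
\[
\tilde v(y)=v(y)-v(0)-\frac{2g(0)}{\sigma^2n}|y|^2
\]
satisfies $\tilde v(0)=0$ and $|\cL\tilde v|\le C|y|^{\delta'}$. For $r\le1/8$, let $h_r$ be the $\cL$-harmonic function in $B_r(0)$ with the boundary values of $\tilde v$. By (L4), $|\tilde v-h_r|\le Cr^{2+\delta'}$. In particular $|h_r(0)|\le Cr^{2+\delta'}$.

By \eqref{polar}, we have $h_r=h_r(0)+\sum_{j\ge1}s^{2\alpha_j/\sigma}Y_j(\omega)$. Here $Y_j$ is a spherical harmonic of degree $j$, and $\alpha_j\ge\alpha_1$ is the positive root of $\alpha(\alpha+N-2-\beta)=j(j+N-2)$. By orthogonality, $\phi(r)=\|\tilde v(r\,\cdot)\|_{L^2(\mathbb S^{N-1})}$ satisfies
\[
\phi(r/2)\le2^{-2\alpha_1/\sigma}\phi(r)+Cr^{2+\delta'}.
\]
Now $\lambda\le2\alpha_1/\sigma$ and $\lambda\le2$, so
\[
(r/2)^{-\lambda}\phi(r/2)\le r^{-\lambda}\phi(r)+Cr^{\delta'}.
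\]
Summing over dyadic radii gives $\phi(r)\le Cr^\lambda$ for all $r\le1/8$. The rescaled interior estimate in the annulus $|y_0|/2<|y|<2|y_0|$ yields $|\nabla\tilde v(y_0)|\le C|y_0|^{\lambda-1}$. The same bound follows for $v$, and then for $u$.\qed

\section{Part II. A Lyapunov functional and Harnack inequalities}

The goal of this part is the following result, valid for measurable $\cA$.

\begin{thm}[Harnack Inequality]\label{thm.harnack}
For some $\kappa=\kappa(N,m,\gamma,\beta,\Lambda)>0$, and for every $\kappa\in(0,\kappa_*)$, there is $c\in(0,1)$ such that the following holds. If $u\le1$ is a positive solution in $Q_1$, $h=u(0,y_0)$ and $\rho=c\,h^{1/\kappa}$, then
\[
c\,h\le u\le h/c\qquad\mbox{in }(-h^{1-m}\rho^2,0]\times B_\rho .
\]
\end{thm}

The proof is an alternative on the mass at the final time. If the mass is not small, $u$ is bounded below. If it is small, the supremum of $u$ decays. We say that \emph{property $(D_\kappa)$} holds if there are $\varepsilon,\theta\in(0,1/2)$ such that every positive solution $u\le1$ in $Q_1$ satisfies
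\begin{equation}\label{Dk}\tag{$D_\kappa$}
\int_{B_{1/4}}u(0)\le\varepsilon\qquad\Longrightarrow\qquad u\le\theta^\kappa\quad\mbox{in }(-\theta^{2+(1-m)\kappa},0]\times B_\theta .
\end{equation}

\subsection{Positivity and a first decay estimate}

As in \cite{BV,BS}, the lower bound comes from comparison with a Dirichlet problem.

\begin{lem}\label{lem.pos}
Let $\varepsilon\in(0,1)$ and let $u\le1$ be a positive solution in $Q_1$ with $\int_{B_{1/4}}u(0)\ge\varepsilon$. Then $u\ge c_\varepsilon$ in $(-c_\varepsilon,0]\times B_{1/2}$.
\end{lem}

\noindent\textbf{Proof. }Let $\tau\in(0,1/4)$. Let $z$ solve \eqref{eq} in $(-2\tau,\infty)\times B_1$, with initial datum $u(-2\tau)$ and constant lateral datum $\inf_{Q_1}u>0$. This problem is uniformly parabolic, and by comparison $\inf_{Q_1}u\le z\le u$ for $t\le0$.

Take a cutoff $\zeta$ equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. Applying \eqref{mass} to $u$ and to $z$, we can choose $\tau=\tau(\varepsilon)$ so that
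\[
\int_{B_{1/2}}z(t)\ge\varepsilon/2\qquad\mbox{for }-2\tau\le t\le0 .
\]
We now use the scaling argument of B\'enilan and Crandall \cite{BC}. For $\varrho>1$, the solution $\varrho^{-1/(1-m)}z(-2\tau+\varrho(t+2\tau),y)$ has smaller data than $z$, so it lies below $z$. Differentiating at $\varrho=1$ gives $(t+2\tau)z_t\le z/(1-m)$.

Fix $t\in(-\tau,0]$. Since $z\le z^m\le1$, the function $V=z^m(t)$ satisfies $\cL V\le KV$ with $K=1/((1-m)\tau)$. Thus $\ee^{Ks}V(y)$ is a supersolution of $f_s=\cL f$. By (L2) and the inequality $V^{\varepsilon_0}\ge z(t)$, we obtain $\inf_{B_{1/2}}V\ge c_\varepsilon$.\qed

\begin{lem}\label{lem.soft}
For every $m\in(0,1)$, property \eqref{Dk} holds for some $\kappa>0$.
\end{lem}

\noindent\textbf{Proof. }By \eqref{mass}, there are $\varepsilon,\tau\in(0,1/2)$ such that $\int_{B_{1/4}}u(0)\le\varepsilon$ implies $\fint_{B_{1/8}}u(t)\le1/4$ for $-\tau\le t\le0$. The function $f=1-\max\{u,1/2\}$ takes values in $[0,1/2]$. It is a supersolution of the linear equation with $b=m\max\{u,1/2\}^{m-1}$. As $f\ge\frac12-u$, its mean on $B_{1/8}$ is at least $1/4$ at these times.

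After a dilation of time, (L2) applies in $(-\tau,0]\times B_{1/4}$. It gives $f\ge\eta>0$, hence $u\le1-\eta$, in $(-\tau/4,0]\times B_{1/8}$. Choose $\theta\le1/8$ with $\theta^2\le\tau/4$, and define $\kappa$ by $\theta^\kappa=1-\eta$.\qed

\subsection{The Lyapunov functional}

Let $u\le1$ be a positive solution in $Q_1$ and let $\varepsilon\in(0,1)$. Let $w_0\in H^1_0(B_{1/4})$ solve $-\cL w_0=u(0)$, and define
\[
w(t,y)=\varepsilon+w_0(y)+\int_t^0v(s,y)\rd s\qquad\mbox{in }(-1,0]\times B_{1/4}.
\]
By the equation, the maximum principle and (L4),
\begin{equation}\label{w}
w_t=-v,\qquad-\cL w=u,\qquad\varepsilon\le w\le C,\qquad 0\le w_0\le C\Big(\int_{B_{1/4}}u(0)\Big)^{1/d}.
\end{equation}

\begin{prop}[Localized Lyapunov estimate]\label{prop.lyap}
Let $p>0$, $a=a_p$ and $0<k<k_p$, with the notation \eqref{kp}. There is $C$, independent of $u$ and $\varepsilon$, such that
\[
\sup_{-1/2\le t\le0}\ \int_{B_{1/8}}u^a\,w^{-k}\le C .
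\]
\end{prop}

\noindent\textbf{Proof. }Note that $k<a$ and $u^{a-1}=v^p$. Let $\zeta(t,y)\in[0,1]$ be smooth, equal to $1$ on $[-1/2,0]\times B_{1/8}$, and zero near $t=-1$ and near $\partial B_{1/4}$. Set
\[
\eta=\zeta^{2a},\qquad\Phi=v^{p+1}w^{-k},\qquad X=\frac{Dv}{v},\qquad Z=\frac{Dw}{w},
\]
\[
F(t)=\int u^aw^{-k}\eta,\qquad G(t)=\int u^aw^{-k}\,\frac vw\,\eta=\int\Phi\,\frac uw\,\eta .
\]
The functions $u$ and $w$ are bounded and bounded away from zero, and they are $C^1$ in time by Proposition \ref{prop.time}. All test functions below are therefore admissible.

\step{1}{Two identities.}We use $w_t=-v$, and test $u_t=\cL v$ with $v^pw^{-k}\eta$. This gives
\[
F'=kG-a\int\Phi\big(p|X|^2-kX\cdot Z\big)\eta-a\int\Phi\,X\cdot D\eta+\int u^aw^{-k}\eta_t .
\]
Testing $-\cL w=u$ with $v^{p+1}w^{-k-1}\eta$ gives
\[
G=\int\Phi\big((p+1)X\cdot Z-(k+1)|Z|^2\big)\eta+\int\Phi\,Z\cdot D\eta .
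\]
Hence, for every $\varsigma\ge0$,
\[
F'+\varsigma G=-\int\Phi\,\mathcal Q_\varsigma(X,Z)\,\eta+\int\Phi\big((k+\varsigma)Z-aX\big)\cdot D\eta+\int u^aw^{-k}\eta_t ,
\]
where
\[
\mathcal Q_\varsigma=ap|X|^2-\big(ak+(k+\varsigma)(p+1)\big)X\cdot Z+(k+\varsigma)(k+1)|Z|^2 .
\]
The form $\mathcal Q_0$ is positive definite if and only if $k(a+p+1)^2<4ap(k+1)$. Since
\[
(a+p+1)^2-4ap=4p+\big((1-m)p-2\big)^2,
\]
this is exactly the assumption $k<k_p$. Fix $\varsigma>0$ so small that $\mathcal Q_\varsigma$ is still positive definite. By Young's inequality,
\begin{equation}\label{Fprime}
F'+\varsigma G\le C\int\Phi\,\zeta^{2a-2}+C\int u^aw^{-k}\zeta^{2a-1}.
\end{equation}

\step{2}{The error terms.}Let $K>1$. Where $u\zeta^2\ge Kw$, we have $\Phi\zeta^{2a-2}\le K^{-1}\Phi\frac uw\eta$. Elsewhere,
\[
\Phi\zeta^{2a-2}=v\,w^{-k}(u\zeta^2)^{a-1}\le K^{a-1}v\,w^{a-k-1}.
\]
Where $v\zeta\ge Kw$, we have $u^aw^{-k}\zeta^{2a-1}\le K^{-1}u^aw^{-k}\frac vw\eta$. Elsewhere, since $u^a\le v^k$ and $2a-1\ge k$,
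\[
u^aw^{-k}\zeta^{2a-1}\le(v\zeta/w)^k\le K^k .
\]
For $K$ large, the terms carrying the factor $K^{-1}$ are absorbed by $\varsigma G$ in \eqref{Fprime}. We are left with
\[
F'\le C+C\int_{B_{1/4}}v\,w^{a-k-1}=C-\frac{C}{a-k}\,\frac{\rm d}{{\rm d}t}\int_{B_{1/4}}w^{a-k}.
\]
Now $F(-1)=0$, $a>k$ and $w\le C$. Integration in time gives $F\le C$.\qed

\subsection{The explicit decay rate}

\begin{prop}\label{prop.decay}
Property \eqref{Dk} holds for every $\kappa\in(0,\kappa_*)$.
\end{prop}

\noindent\textbf{Proof. }Choose $p$ and $k\in(d/2,k_p)$ such that $\kappa_1:=(2k-d)/(a-k)>\kappa$, where $a=a_p$. For $r_0>0$ and $i\ge0$ set
\[
M_i=2^{-i},\qquad r_i=r_0M_i^{1/\kappa_1},\qquad\rho_i=\frac1{16}+\sum_{j\ge i}r_j,\qquad
\tau_i=\sum_{j\ge i}M_j^{1-m}r_j^2 .
\]
Then $\tau_i=C_1M_i^{1-m}r_i^2$, with $C_1\ge1$ independent of $i$ and $r_0$. Let $P_i=(-\tau_i,0]\times B_{\rho_i}$. We take $r_0$ so small that $\rho_0\le1/8$ and $\tau_0\le1/2$. A further smallness condition on $r_0$ appears in Step 1.

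Given an integer $J$, by \eqref{w} we can choose $\varepsilon=\varepsilon(J,r_0)<1/2$ so that $\int_{B_{1/4}}u(0)\le\varepsilon$ implies
\begin{equation}\label{small}
\varepsilon+\sup w_0\le M_J^m\tau_J .
\end{equation}

\step{1}{We claim that $u\le M_i$ in $P_i$ for $0\le i\le J$.}This is clear for $i=0$. Assume it for some $i<J$. By \eqref{small} and the definition of $w$,
\[
w\le2M_i^m\tau_i=2C_1M_ir_i^2\qquad\mbox{in }P_i .
\]
Proposition \ref{prop.lyap} then gives $\int_{B_{\rho_i}}u^a(t)\le C(M_ir_i^2)^k$ for $-\tau_i<t\le0$.

If $(t,y)\in P_{i+1}$, the cylinder $\widetilde Q=(t-M_i^{1-m}r_i^2,t]\times B_{r_i}(y)$ is contained in $P_i$. By \eqref{volume} and the definition of $\kappa_1$,
\[
\fint_{\widetilde Q}\Big(\frac u{M_i}\Big)^a\le Cr_i^{2k-d}M_i^{k-a}=Cr_0^{2k-d}.
\]
The scaling \eqref{scaling} maps $\widetilde Q$ to a unit cylinder, and $u$ to a solution $\hat u\le1$. The function $(\hat u-1/4)_+$ is a subsolution of the linear equation with $b=m\max\{\hat u,1/4\}^{m-1}\in[m,4m]$. By (L1) and H\"older's inequality,
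\[
\frac{u(t,y)}{M_i}\le\frac14+Cr_0^{(2k-d)/a},
\]
with $C$ independent of $i$, $J$ and $r_0$. Since $2k>d$, we can fix $r_0$, independently of $J$, so that the right-hand side is at most $1/2$. This proves the claim.

\step{2}{Conclusion.}Let $\theta=M_J^{1/\kappa}$. Since $\kappa<\kappa_1$, for $J$ large we have $\theta\le r_J\le1/16$. Then $\theta^{2+(1-m)\kappa}=M_J^{1-m}\theta^2\le\tau_J$. The cylinder in \eqref{Dk} is thus contained in $P_J$, where $u\le M_J=\theta^\kappa$.\qed

\subsection{Proof of Theorem \ref{thm.harnack}}

By Lemma \ref{lem.soft} and Proposition \ref{prop.decay}, it is enough to prove the theorem assuming \eqref{Dk}. Let
\[
r_i=\theta^i,\qquad M_i=r_i^\kappa,\qquad\mathcal C_i=(-M_i^{1-m}r_i^2,0]\times B_{r_i}.
\]
We have $u\le M_0$ in $\mathcal C_0$. Suppose that $u\le M_i$ in $\mathcal C_i$, and rescale by \eqref{scaling}. If the rescaled solution satisfies the hypothesis of \eqref{Dk}, then $u\le M_{i+1}$ in $\mathcal C_{i+1}$. As $h>0$, this cannot happen for every $i$. At the first index for which it does not, Lemma \ref{lem.pos} gives
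\[
c_\varepsilon M_i\le u\le M_i\qquad\mbox{in }(-c_\varepsilon M_i^{1-m}r_i^2,0]\times B_{r_i/2}.
\]
In particular $c_\varepsilon M_i\le h\le M_i$ and $r_i\ge h^{1/\kappa}$. The theorem follows.\qed

\section{Part III. H\"older continuity and optimality}

\subsection{Proof of Theorem \ref{thm.pointwise}}

Let $\kappa$ be as in Theorem \ref{thm.harnack}, and set
\begin{equation}\label{q}
q=\max\{1,\ 1-m+2/\kappa\}.
\end{equation}

\step{1}{Positive solutions.}Let $u$, $h$ and $\rho$ be as in Theorem \ref{thm.harnack}. We apply \eqref{scaling} with $M=h$ and $r=\rho$. Proposition \ref{prop.time} gives
\[
|u_t(0,y_0)|\le Ch^m\rho^{-2}=Ch^{m-2/\kappa}.
\]
If $\cA=I$ and $y_0\ne0$, then, recalling that $\rho\le1$ and $\ell=\max\{1,\lambda\}$, Proposition \ref{prop.space} gives
\[
|\nabla u(0,y_0)|\le\frac{Ch}{\rho}\Big(1\wedge\frac{|y_0|}\rho\Big)^{\lambda-1}\le Ch^{1-\ell/\kappa}(1\wedge|y_0|)^{\lambda-1}.
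\]
For a positive solution bounded by $2M$, we apply these estimates in a cylinder of fixed size at each point of a compact set. Since $|x||\nabla_xu|\asymp|y||\nabla_yu|$ and $|y|^\lambda=|x|^{\bar\alpha}$, we obtain \eqref{ut} and \eqref{grad}.

\step{2}{Equicontinuity.}For such solutions, \eqref{ut} shows that $\partial_t(u^q)$ is locally bounded. Now consider two points $y_1,y_2$ at distance $r$, with $h=u(t,y_1)\ge u(t,y_2)$. Let $\rho\asymp h^{1/\kappa}$ be the Harnack radius at $(t,y_1)$. If $r\ge\rho$, then $h\le Cr^\kappa$. If $r<\rho$, then (L3) gives
\[
h-u(t,y_2)\le Ch(r/\rho)^{\delta\wedge\kappa}\le Cr^{\delta\wedge\kappa}.
\]
Hence positive solutions bounded by $2M$ are locally equicontinuous.

\step{3}{General solutions.}Choose a cylinder $Q'\Subset Q$ containing $\cK$, and let $u_j$ be the positive approximations of $u$ given by Lemma \ref{lem.approx}. By Step 2 they converge locally uniformly to $u$, which is therefore continuous. Near a point where $u>0$ they are uniformly bounded below. By Proposition \ref{prop.time}, $\partial_tu_j\to u_t$ uniformly there. If $\cA=I$, elliptic estimates also give $\nabla u_j\to\nabla u$ away from the origin. The bounds of Step 1 pass to the limit.\qed

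\subsection{Proof of Theorem \ref{thm.main}}

With $q$ as in \eqref{q} we have $q\ge\ell/\kappa$. Theorem \ref{thm.pointwise} therefore gives, on a compact neighbourhood of $\cK$ and wherever $u>0$,
\[
|\partial_t(u^q)|\le C\qquad\mbox{and}\qquad|\nabla_x(u^q)|\le C|x|^{\bar\alpha-1}.
\]
The function $u^q$ is continuous, so these bounds can be integrated along segments, including those which meet $\{u=0\}$. On bounded sets, the integral of $|x|^{\bar\alpha-1}$ along the segment $[x,x']$ is at most $C|x-x'|^{\alpha_*}$. This proves (b).

Under \eqref{cond}, Remark \ref{rem.kappa}(i) allows the choice $\kappa=2/m$, for which $q=1$. This proves (a).

For (c) we use two explicit solutions. The first is the stationary solution
\[
u=\big(2+|x|^{\alpha_1-1}x_1\big)^{1/m}\qquad\mbox{in }B_1(0).
\]
It is not constant, and it is not H\"older continuous at $x=0$ with any exponent larger than $\alpha_1$. The second is of Barenblatt type:
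\[
u=\big(c_0(t)+c_1(t)|x|^\sigma\big)^{-1/(1-m)}.
\]
It solves \eqref{WFDE} provided that
\[
c_0'=m\sigma(N-\gamma)\,c_0c_1,\qquad c_1'=m\sigma\Big(N-\gamma-\frac\sigma{1-m}\Big)c_1^2 .
\]
This system has a positive solution for short times, for every $m\in(0,1)$. The corresponding $u$ is not H\"older continuous at $x=0$ with any exponent larger than $\sigma$. We take the first example if $\alpha_1\le\sigma$, and the second otherwise.\qed

\subsection{Proof of Theorem \ref{thm.counter}}

Set
\[
\nu=n-2,\qquad\chi=\frac{1-m}m,\qquad\vartheta=\frac1{2+(1-m)\kappa_0},\qquad\tau=-\frac{\sigma^2t}4 ,
\]
so that $\Theta=\nu\chi(1-m)$. By \eqref{polar}, the function $u=\tau^{\kappa_0\vartheta}f(|y|\tau^{-\vartheta})$ is a solution for $t<0$ if
\[
(f^m)''+\frac{n-1}\xi(f^m)'+\vartheta(\kappa_0f-\xi f')=0,\qquad f(0)=1,\quad f'(0)=0 .
\]
This problem has a solution for small $\xi$. We must show that it remains positive.

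\step{1}{The phase plane.}Let $X=-\xi(f^m)'/f^m$ and $Y=\frac\vartheta m\xi^2f^{1-m}$, and denote $\xi\frac{\rm d}{{\rm d}\xi}$ by a dot. Then
\[
\dot X=X(X+Y-\nu)+m\kappa_0Y,\qquad\dot Y=Y(2-\chi X).
\]
For small $\xi>0$, both $X$ and $Y$ are positive and small. We claim that the orbit never leaves the bounded region
\[
X>0,\qquad0<Y<Y_2:=\nu\Big(1+\frac\chi4\Big),\qquad L:=X+\frac{2m}{1+m}Y<\nu .
\]
It cannot leave through the axes, since $Y=0$ is invariant and $\dot X>0$ when $X=0<Y$. If $L=\nu$ and $Y\le Y_2$, then $X\ge\frac{\nu(1-m)}{2(1+m)}$, and so
\[
\dot L=Y\Big(-\frac{1-m}{1+m}X+m\kappa_0+\frac{4m}{1+m}\Big)\le mY\Big(-\frac{\Theta}{2(1+m)^2}+1+\frac4{1+m}\Big)<0 .
\]
It remains to exclude an exit through $Y=Y_2$.

\step{2}{The orbit does not reach $Y=Y_2$.}Suppose that it first does so at $\xi_2$. Then $\dot Y(\xi_2)\ge0$, that is, $X(\xi_2)\le2/\chi$. Let $\xi_0<\xi_1<\xi_2$ be the last points before $\xi_2$ at which $Y=\nu$ and $Y=\nu(1+\chi/8)$, respectively. Note that $\dot Y\le2Y$.

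On $[\xi_0,\xi_1]$ we have $\dot X\ge m\kappa_0Y\ge\frac12m\kappa_0\dot Y$. Hence
\[
X(\xi_1)>\frac{m\kappa_0\nu\chi}{16}=\frac2\chi\cdot\frac{\kappa_0\Theta}{32}.
\]
On $[\xi_1,\xi_2]$ we have $1-\nu/Y\ge\chi/(8+\chi)\ge(1-m)/8$. Therefore
\[
\frac{\dot X}X\ge Y-\nu\ge\frac{1-m}{16}\dot Y,\qquad\mbox{and so}\qquad X(\xi_2)\ge\ee^{\Theta/128}X(\xi_1).
\]
Since $\Theta\ge32$ and $\kappa_0=\ee^{-\Theta/128}$, we obtain $X(\xi_2)>2/\chi$, a contradiction.

\step{3}{Conclusion.}As $0<X<\nu$, the profile $f$ is defined, positive and strictly decreasing on $[0,\infty)$. Thus $0<u\le\tau^{\kappa_0\vartheta}$. By \eqref{energy}, the extension of $u$ by zero for $t\ge0$ is a bounded weak solution. Moreover, $u(t,0)=\tau^{\kappa_0\vartheta}$ with $\vartheta<1/2$, and $|u_t(t,0)|=c\,u(t,0)^{m-2/\kappa_0}$. Finally,
\[
u(t,0)-u(t,x)=(1-f(1))\,|x|^{\sigma\kappa_0/2}\qquad\mbox{when }|x|^{\sigma/2}=\tau^\vartheta .
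\]
Letting $t\uparrow0$ proves all the assertions.\qed

\section{Appendix}

\begin{lem}[Approximation by positive solutions]\label{lem.approx}
Let $0\le u\le M$ be a local weak solution to \eqref{eq} in $Q$, and let $Q'=(t_1,t_2)\times\Omega'\Subset Q$. There are solutions $u_j$ in $Q'$ such that $M/j\le u_j\le2M$ and $u_j\to u$ in $L^\infty(t_1,t_2;H^{-1}(\Omega'))$.
\end{lem}

\noindent\textbf{Proof. }Let $g_j=u+M/j$. Since $u$ is a Lipschitz function of $u^m$, we have $g_j\in L^2(t_1,t_2;H^1(\Omega'))$. Also $\partial_tg_j=\cL u^m\in L^2(t_1,t_2;H^{-1}(\Omega'))$.

Extend the diffusivity $ms^{m-1}$ by constants outside $[M/j,2M]$. The equation then becomes uniformly parabolic, and Schauder's fixed point theorem gives a solution $u_j$ equal to $g_j$ on the parabolic boundary of $Q'$. By the maximum principle $M/j\le u_j\le2M$, so $u_j$ solves \eqref{eq}.

The difference $E=u_j-g_j$ vanishes at $t=t_1$ and satisfies
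\[
E_t=\cL(u_j^m-g_j^m)+\cL(g_j^m-u^m),\qquad u_j^m-g_j^m\in L^2(t_1,t_2;H^1_0(\Omega')).
\]
We test with $(-\cL)^{-1}E$, where the inverse is taken with Dirichlet conditions. Since $E\,(u_j^m-g_j^m)\ge0$, we get
\[
\frac12\frac{\rm d}{{\rm d}t}\|E\|_{H^{-1}}^2\le\|D(g_j^m-u^m)\|_2\,\|E\|_{H^{-1}} .
\]
Finally, $D(g_j^m-u^m)=\big((u/g_j)^{1-m}-1\big)Du^m$ tends to zero in $L^2(Q')$ by dominated convergence, because $Du^m=0$ almost everywhere on $\{u=0\}$.\qed

\end{document}
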